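\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Zero-dimensional higher rank graph algebras]{Short proofs of the
characterisations of zero-dimensional higher rank graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 46L80}
\keywords{Higher-rank graph; real rank; topological dimension; purely infinite}

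\begin{document}

\begin{abstract}
We give short proofs of two theorems of Pask, Sierakowski and Sims. The first says that a
row-finite $k$-graph with no sources is strongly aperiodic exactly when its $C^*$-algebra
has topological dimension zero. We deduce it from the connectedness of the gauge group.
The second is a homological characterisation of real rank zero for purely infinite
$2$-graph algebras. We reduce it to a lifting problem for common fixed vectors of the
adjacency matrices, without using spectral sequences. We also give a short direct proof
of the criterion of Pasnicu and R{\o}rdam on which the second theorem rests.
\end{abstract}

\maketitle

\section{Introduction}
There are several ways in which a $C^*$-algebra can be zero-dimensional. It has
\emph{real rank zero} if each self-adjoint element of its unitisation is a limit of
invertible self-adjoint elements \cite{BP}. It has \emph{topological dimension zero} if
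each open subset of its primitive ideal space is a union of compact open sets. For the
algebra of a directed graph, real rank zero amounts to Condition~(K) \cite{HS}. For higher
rank graphs there is a further $K$-theoretic obstruction, and the two properties were
analysed by Pask, Sierakowski and Sims in \cite{PSS}. In this paper we give simpler proofs
of their two main theorems, in full generality. Both theorems are quoted in the recent
preprint \cite{Pask}, and we know of no earlier proofs of them besides the original ones.

The first theorem \cite[Theorem~3.2]{PSS} says that $C^*(\Lambda)$ has topological
dimension zero if and only if $\Lambda$ is strongly aperiodic. Sufficiency is due to Kang
and Pask \cite{KaP}. The proof of necessity in \cite{PSS} passes to a maximal tail and
then uses the $P$-graphs of \cite{CKSS} to exhibit an induced algebra. In
Section~\ref{sec:topdim} we observe instead that a connected group cannot move a compact
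open set. Topological dimension zero therefore forces every ideal to be gauge invariant,
and the theorem follows quickly (Theorem~\ref{thm:topdim}). The corresponding fact about
connected groups acting on algebras with the ideal property appears in
\cite[Proposition~4.3]{KPh}. The step from gauge invariance to aperiodicity is a version
of an argument of Robertson and Sims \cite{RS}.

The second theorem \cite[Theorem~4.3]{PSS} concerns $2$-graphs. It says that a purely
infinite $C^*(\Lambda)$ has real rank zero if and only if $\Lambda$ is strongly aperiodic
and each saturated hereditary set $H$ induces an injection $H_1(j^H)$ in homology
(Theorem~\ref{thm:main}). The original proof identifies $H_1(j^H)$ with the map on $K_1$
induced by an ideal, by constructing a morphism between two of Kasparov's spectral
sequences. In Section~\ref{sec:rr0} we look at the quotient rather than the ideal. Modulo
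classes that always lift, $K_0(C^*(\Lambda))$ is the group of common fixed vectors of the
two transposed adjacency matrices. Injectivity of $H_1(j^H)$ says precisely that these
vectors lift from the quotient graph. So $K_1(C^*(\Lambda))$ never has to be computed, and
the Pimsner--Voiculescu sequence suffices. The AF algebra we use comes from \cite{KP}. The
exact sequence for $K_0$ is part of Evans' calculation \cite{Eva}, and an Huef, Ng and Sims
\cite{HNS} have iterated the Pimsner--Voiculescu sequence to study ideals of $2$-graph
algebras. We prove the part that we need.

As in \cite{PSS}, we pass from $K$-theory to real rank zero by a criterion of Pasnicu and
R{\o}rdam \cite[Theorem~4.2]{PR}. A reader who is content to quote it can stop at the end
of Section~\ref{sec:rr0}. So that no difficulty is left in that citation, we give a direct
proof in Section~\ref{sec:pi}. It is based on Schur complements, which Brown and Pedersen
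used to handle corners and matrix algebras \cite[Section~2]{BP}. A related use of matrix
congruences to absorb an error term, for simple algebras, is described in
\cite[Section~6.1]{ELNW}.

\section{Preliminaries and notation}\label{sec:prelims}
Ideals are closed and two-sided, and $\tilde A$ is the algebra obtained by adjoining a new
unit to $A$. We say that $A$ has the \emph{ideal property} if each of its ideals is
generated by projections. The map $I \mapsto \{P : I \not\subseteq P\}$ is a bijection
from the ideals of $A$ to the open subsets of $\Prim(A)$. For $a \in A$, the function
$P \mapsto \|a+P\|$ is lower semicontinuous, and $\{P : \|a+P\| \ge 1\}$ is compact
\cite[3.3.2 and 3.3.7]{Dix}.

Suppose that $A$ has real rank zero. Then its hereditary subalgebras have approximate
units of projections, each $M_n(\tilde A)$ has real rank zero, and projections lift from
quotients \cite[Theorems 2.6, 2.10 and 3.14]{BP}. In particular:
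\begin{itemize}
\item[(BP)] If $A$ has real rank zero, then $A$ has the ideal property and
$K_0(A) \to K_0(A/I)$ is surjective for every ideal $I$.
\end{itemize}

We use the Pimsner--Voiculescu sequence \cite{PV}, \cite[Section~10]{Bla} in the following
form. For an automorphism $\alpha$ of a $C^*$-algebra $C$ and for $j = 0,1$, there is an
exact sequence
\begin{equation}\label{eq:PV}
K_j(C) \longrightarrow K_j(C \times_\alpha \ZZ) \longrightarrow
\ker\big(1 - K_{1-j}(\alpha)\big) \longrightarrow 0,
\end{equation}
which is natural for equivariant homomorphisms.

Our conventions for $k$-graphs are those of \cite{KP,PSS}. A \emph{$k$-graph} is a
countable category $\Lambda$ with a functor $d : \Lambda \to \NN^k$ such that, whenever
$d(\lambda) = m+n$, there is exactly one factorisation $\lambda = \mu\nu$ with
$d(\mu) = m$ and $d(\nu) = n$. Put $\Lambda^n = d^{-1}(n)$. For $v \in \Lambda^0$, let
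$v\Lambda^n$ be the set of $\lambda \in \Lambda^n$ with range $r(\lambda) = v$. The graph
is \emph{row-finite with no sources} if each $v\Lambda^n$ is finite and nonempty. Then
$C^*(\Lambda)$ is the universal $C^*$-algebra generated by elements $s_\lambda$ such that
the $s_v$ are mutually orthogonal projections, $s_\mu s_\nu = s_{\mu\nu}$ for composable
$\mu,\nu$, and
\begin{equation}\label{eq:CK}
s_\lambda^* s_\lambda = s_{s(\lambda)}, \qquad
s_v = \sum_{\lambda \in v\Lambda^n} s_\lambda s_\lambda^* .
\end{equation}
The products $s_\mu s_\nu^*$ with $s(\mu) = s(\nu)$ span a dense subalgebra
\cite[Lemma~3.1]{KP}. The \emph{gauge action} of $\TT^k$ is given by
$\gamma_z(s_\lambda) = z^{d(\lambda)} s_\lambda$.

The infinite-path space $\Lambda^\infty$ is Hausdorff and carries continuous shift maps
$\sigma^n$, $n \in \NN^k$. The cylinder sets $Z(\lambda) = \{\lambda y : r(y) = s(\lambda)\}$
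are nonempty, compact and open, and they form a basis \cite[Section~2]{KP}. There is a
representation $\pi_\infty$ of $C^*(\Lambda)$ on $\ell^2(\Lambda^\infty)$ in which
$\pi_\infty(s_\lambda)$ sends $\xi_y$ to $\xi_{\lambda y}$ if $r(y) = s(\lambda)$, and to
$0$ otherwise \cite[Proposition~2.11]{KP}. In particular each $\pi_\infty(s_\lambda)$ is
nonzero.

A set $H \subseteq \Lambda^0$ is \emph{hereditary} if $r(\lambda) \in H$ implies
$s(\lambda) \in H$. It is \emph{saturated} if it contains every $v$ for which some
$s(v\Lambda^{e_i})$ lies in $H$. If $H$ is saturated and hereditary, then
$H\Lambda = r^{-1}(H)$ and $\Lambda \setminus \Lambda H = s^{-1}(\Lambda^0 \setminus H)$
are row-finite $k$-graphs with no sources. (We allow the empty graph, whose algebra is
$0$.) By \cite[Theorem~5.2]{RSY} there is a surjection
\[
q_H : C^*(\Lambda) \to C^*(\Lambda \setminus \Lambda H)
\]
that sends $s_\lambda$ to $s_\lambda$ if $s(\lambda) \notin H$, and to $0$ otherwise. Its
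kernel is the ideal $I_H$ generated by $\{s_v : v \in H\}$.

\section{Topological dimension zero}\label{sec:topdim}
In this section the rank $k$ is arbitrary.

\begin{defn}
A row-finite $k$-graph $\Lambda$ with no sources is \emph{aperiodic} if each $Z(v)$,
$v \in \Lambda^0$, contains a path $x$ whose shifts $\sigma^n(x)$, $n \in \NN^k$, are all
distinct. It is \emph{strongly aperiodic} if $\Lambda \setminus \Lambda H$ is aperiodic
for all saturated hereditary $H \subsetneq \Lambda^0$.
\end{defn}

The Cuntz--Krieger uniqueness theorem \cite[Theorem~4.6]{KP} states that, for aperiodic
$\Lambda$, a homomorphism of $C^*(\Lambda)$ that is nonzero on every $s_v$ is injective.

\begin{thm}[{cf.\ \cite[Theorem~3.2 and Corollary~3.9]{PSS}}]\label{thm:topdim}
For a row-finite $k$-graph $\Lambda$ with no sources, the following are equivalent:
\begin{itemize}
\item[(i)] $C^*(\Lambda)$ has topological dimension zero.
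\item[(ii)] All ideals of $C^*(\Lambda)$ are gauge invariant.
\item[(iii)] $\Lambda$ is strongly aperiodic.
\item[(iv)] Each ideal of $C^*(\Lambda)$ equals $I_H$ for some saturated hereditary $H$.
\item[(v)] $C^*(\Lambda)$ has the ideal property.
\end{itemize}
\end{thm}

The proof needs two lemmas.

\begin{lemma}\label{lem:connected}
Let $\alpha$ be a strongly continuous action of a connected group $G$ on a $C^*$-algebra
$A$ of topological dimension zero. Then every ideal of $A$ is $\alpha$-invariant.
\end{lemma}
\begin{proof}
For $a \in A$, the function $(g,P) \mapsto \|a + \alpha_g(P)\| = \|\alpha_g^{-1}(a) + P\|$
is lower semicontinuous, because $g \mapsto \alpha_g^{-1}(a)$ is norm continuous. The sets
$\{P : \|a+P\| > 0\}$ form a basis for $\Prim(A)$, so $G$ acts jointly continuously on
$\Prim(A)$.

Let $U \subseteq \Prim(A)$ be compact and open. By the tube lemma, the identity of $G$ has
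a symmetric neighbourhood $V$ with $V \cdot U \subseteq U$. Since $G$ is connected, $V$
generates $G$, so $U$ is invariant. Every open set is a union of such sets $U$, and hence
is invariant too.
\end{proof}

\begin{lemma}\label{lem:aperiodic}
Let $\Lambda$ be a row-finite $k$-graph with no sources. If $\ker\pi_\infty$ is gauge
invariant, then $\Lambda$ is aperiodic.
\end{lemma}
\begin{proof}
Suppose that $\Lambda$ is not aperiodic. Then some $Z(v)$ is covered by the countably many
closed sets $\{x : \sigma^m(x) = \sigma^n(x)\}$ with $m \ne n$. By Baire's theorem, one of
these sets contains a cylinder $Z(\lambda)$. Extending $\lambda$, we may assume that
$d(\lambda) \ge m,n$. Factorise $\lambda = \mu'\mu = \nu'\nu$ with $d(\mu') = m$ and
$d(\nu') = n$. For each $y \in Z(s(\lambda))$ we have
$\mu y = \sigma^m(\lambda y) = \sigma^n(\lambda y) = \nu y$, so
$a := s_\mu - s_\nu$ lies in $\ker\pi_\infty$. As $d(\mu) \neq d(\nu)$, we can choose
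$z \in \TT^k$ with $z^{d(\mu)} \ne z^{d(\nu)}$. Then
$\gamma_z(a) - z^{d(\nu)}a = (z^{d(\mu)} - z^{d(\nu)})s_\mu$ does not lie in
$\ker\pi_\infty$. So this ideal is not gauge invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topdim}]
Lemma~\ref{lem:connected} with $G = \TT^k$ gives (i)$\Rightarrow$(ii). Each $q_H$ is
surjective and intertwines the gauge actions, so (ii) passes to
$C^*(\Lambda \setminus \Lambda H)$. Hence Lemma~\ref{lem:aperiodic} gives
(ii)$\Rightarrow$(iii).

For (iii)$\Rightarrow$(iv), let $I$ be an ideal and put $H = \{v : s_v \in I\}$. By
\eqref{eq:CK}, $H$ is saturated and hereditary. The quotient map
$C^*(\Lambda \setminus \Lambda H) \cong C^*(\Lambda)/I_H \to C^*(\Lambda)/I$ is nonzero on
each vertex projection. It is therefore injective by the uniqueness theorem, and $I = I_H$.

The implication (iv)$\Rightarrow$(v) is clear. For (v)$\Rightarrow$(i), note that if $p$
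is a projection, then $\{P : p \notin P\} = \{P : \|p+P\| \ge 1\}$ is both open and
compact. By (v), every open set is a union of sets of this form.
\end{proof}

\section{Real rank zero}\label{sec:rr0}
Throughout this section, $\Lambda$ is a row-finite $2$-graph with no sources. Let
$\ZZ\Lambda^0$ be the free abelian group with basis $\{\delta_v : v \in \Lambda^0\}$. For
$m \in \NN^2$, define an endomorphism $N^m$ of $\ZZ\Lambda^0$ by
\[
N^m \delta_v = \sum_{\lambda \in v\Lambda^m} \delta_{s(\lambda)} .
\]
Unique factorisation gives $N^m N^n = N^{m+n}$. The maps $N_i := N^{e_i}$ are the
transposed adjacency matrices, written $M_i^t$ in \cite{PSS}. Evans' complex
$D^\Lambda_*$ is
\[
0 \longrightarrow \ZZ\Lambda^0 \xrightarrow{\ \partial_2\ }
\ZZ\Lambda^0 \oplus \ZZ\Lambda^0 \xrightarrow{\ \partial_1\ } \ZZ\Lambda^0
\longrightarrow 0,
\]
where $\partial_2 f = \big((N_2-1)f, (1-N_1)f\big)$ and
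$\partial_1(f,g) = (1-N_1)f + (1-N_2)g$. Its top homology group is
\[
F(\Lambda) := H_2(D^\Lambda_*) = \{f \in \ZZ\Lambda^0 : N_1 f = N_2 f = f\}.
\]

Let $H \subseteq \Lambda^0$ be saturated and hereditary. Each $N_i$ preserves $\ZZ H$. It
acts on $\ZZ H$ as the corresponding matrix of $H\Lambda$, and on
$\ZZ\Lambda^0/\ZZ H = \ZZ(\Lambda^0 \setminus H)$ as that of $\Lambda \setminus \Lambda H$.
So extension by zero, $j^H$, and restriction, $\rho^H$, give an exact sequence of complexes
\begin{equation}\label{eq:ses}
0 \longrightarrow D^{H\Lambda}_* \xrightarrow{\ j^H\ } D^\Lambda_*
\xrightarrow{\ \rho^H\ } D^{\Lambda \setminus \Lambda H}_* \longrightarrow 0 .
\end{equation}

\begin{thm}[{\cite[Theorem~4.3]{PSS}}]\label{thm:main}
For a row-finite $2$-graph $\Lambda$ with no sources, consider the conditions:
\begin{itemize}
\item[(i)] $C^*(\Lambda)$ has real rank zero.
\item[(ii)] $\Lambda$ is strongly aperiodic, and
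$H_1(j^H) : H_1(D^{H\Lambda}_*) \to H_1(D^\Lambda_*)$ is injective for all saturated
hereditary $H \subseteq \Lambda^0$.
\end{itemize}
Then \textup{(i)} implies \textup{(ii)}. If $C^*(\Lambda)$ is purely infinite, then
\textup{(ii)} implies \textup{(i)}.
\end{thm}

The proof is at the end of the section. Its main step is the following proposition.

\begin{prop}\label{prop:lift}
For a saturated hereditary $H \subseteq \Lambda^0$, the following are equivalent:
\begin{itemize}
\item[(i)] $H_1(j^H)$ is injective.
\item[(ii)] $\rho^H : F(\Lambda) \to F(\Lambda \setminus \Lambda H)$ is surjective.
\item[(iii)] $K_0(q_H)$ is surjective.
\end{itemize}
\end{prop}

When written in block-matrix form, (ii) is the condition on adjacency matrices in
\cite[Proposition~4.4]{PSS}. We prepare for the proof with two lemmas. For an action
$\beta$ on $B$, we write $K_0(B)^\beta$ for the subgroup of $K_0(B)$ that it fixes.

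\begin{lemma}\label{lem:PV}
Let $\beta$ be an action of $\ZZ^2$ on a $C^*$-algebra $B$ with $K_1(B) = 0$. There is an
exact sequence, natural for equivariant homomorphisms,
\[
K_0(B) \longrightarrow K_0(B \times_\beta \ZZ^2) \longrightarrow K_0(B)^\beta
\longrightarrow 0 .
\]
\end{lemma}
\begin{proof}
Let $C = B \times_{\beta_{e_1}} \ZZ$, and let $\alpha$ be the automorphism of $C$ induced
by $\beta_{e_2}$. Then $B \times_\beta \ZZ^2 = C \times_\alpha \ZZ$. Since $K_1(B) = 0$,
the sequences \eqref{eq:PV} for $\beta_{e_1}$ show that $K_0(B) \to K_0(C)$ is surjective
and that $K_1(C) \cong \ker(1 - K_0(\beta_{e_1}))$. By naturality, this isomorphism
carries $K_1(\alpha)$ to $K_0(\beta_{e_2})$. So it identifies $\ker(1 - K_1(\alpha))$ with
$K_0(B)^\beta$. Now apply \eqref{eq:PV} to $\alpha$ with $j = 0$. All of the maps used are
natural.
\end{proof}

We apply this to a concrete copy of the skew-product algebra of \cite[Section~5]{KP}. Let
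$\Kk$ be the compact operators on $\ell^2(\ZZ^2)$, with matrix units $E_{m,n}$, and let
$U_l = \sum_n E_{n+l,n}$ be the translation unitaries. For $\lambda \in \Lambda$ and
$n \in \ZZ^2$, put
\[
t_{\lambda,n} = s_\lambda \otimes E_{n-d(\lambda),\,n} \in C^*(\Lambda) \otimes \Kk .
\]
Then $t_{\mu,n}^* t_{\nu,n} = \delta_{\mu,\nu}\, s_{s(\mu)} \otimes E_{n,n}$: the second
tensor factor vanishes unless $d(\mu) = d(\nu)$, and in that case \eqref{eq:CK} applies.
So for fixed $n$, the elements $t_{\mu,n}t_{\nu,n}^*$ with $s(\mu) = s(\nu)$ are matrix
units for a subalgebra $B_n \cong \bigoplus_{v \in \Lambda^0} \Kk(\ell^2(s^{-1}(v)))$.
Also, by \eqref{eq:CK},
\begin{equation}\label{eq:incl}
t_{\mu,n}t_{\nu,n}^* = \sum_{\lambda \in s(\mu)\Lambda^m}
t_{\mu\lambda,n+m}\, t_{\nu\lambda,n+m}^* \qquad (m \in \NN^2).
\end{equation}
Thus $B_n \subseteq B_{n+m}$, and $B^\Lambda := \overline{\bigcup_n B_n}$ is AF. In
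particular $K_1(B^\Lambda) = 0$. The automorphisms $\beta_l = \Ad(1 \otimes U_l)$ send
$t_{\lambda,n}$ to $t_{\lambda,n+l}$, so they give an action $\beta$ of $\ZZ^2$ on
$B^\Lambda$.

Identify $K_0(B_n)$ with $\ZZ\Lambda^0$ by $[s_v \otimes E_{n,n}] \mapsto \delta_v$. Write
$[f,n]$ for the image in $K_0(B^\Lambda)$ of $f \in K_0(B_n)$. By \eqref{eq:incl}, the
inclusion $B_n \subseteq B_{n+m}$ induces $N^m$, so
\[
[f,n] = [N^m f, n+m] \quad\text{and}\quad K_0(\beta_l)[f,n] = [f,n+l].
\]
By continuity of $K_0$, every class has the form $[f,n]$, and $[f,n] = 0$ exactly when
$N^m f = 0$ for some $m$.

\begin{lemma}\label{lem:AF}
Let $u_l$, $l \in \ZZ^2$, be the canonical unitary multipliers of
$B^\Lambda \times_\beta \ZZ^2$.
\begin{itemize}
\item[(a)] The formula $\Phi(bu_l) = b(1 \otimes U_l)$ defines an isomorphism
$\Phi : B^\Lambda \times_\beta \ZZ^2 \to C^*(\Lambda) \otimes \Kk$.
\item[(b)] The map $f \mapsto [f,0]$ is an isomorphism
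$F(\Lambda) \to K_0(B^\Lambda)^\beta$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The universal property of the crossed product gives $\Phi$. It is surjective because
\[
\Phi(t_{\mu,n}t_{\nu,n}^* u_l) = s_\mu s_\nu^* \otimes E_{n-d(\mu),\,n-d(\nu)-l},
\]
and $n$ and $l$ are arbitrary. Let $\TT^2$ act on $C^*(\Lambda) \otimes \Kk$ by
$a \otimes E_{m,n} \mapsto z^{m-n}\gamma_z(a) \otimes E_{m,n}$. This action fixes
$B^\Lambda$ pointwise and multiplies $1 \otimes U_l$ by $z^l$, so $\Phi$ intertwines it
with the dual action. Averaging over the dual action is a faithful expectation onto
$B^\Lambda$, and $\Phi$ is injective on $B^\Lambda$. Hence $\Phi$ is injective.

(b) If $f \in F(\Lambda)$, then $N^m f = f$ for all $m$. So $[f,n]$ is independent of $n$,
is fixed by $\beta$, and vanishes only if $f = 0$. Conversely, suppose that a class
$[f,n]$ is fixed. Then $[f,n] = [f,n-e_i] = [N_i f,n]$, so there is an $m$ with
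$N^m(f - N_i f) = 0$ for $i = 1,2$. Thus $g = N^m f$ lies in $F(\Lambda)$, and
$[f,n] = [g,n+m] = [g,0]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
Put $\Gamma = \Lambda \setminus \Lambda H$. The homology sequence of \eqref{eq:ses}
contains
\[
F(\Lambda) \xrightarrow{\ \rho^H\ } F(\Gamma) \longrightarrow H_1(D^{H\Lambda}_*)
\xrightarrow{\ H_1(j^H)\ } H_1(D^\Lambda_*).
\]
Conditions (i) and (ii) both say that the middle arrow is zero, so they are equivalent.

The map $q_H \otimes \id$ sends $t_{\lambda,n}$ to $t_{\lambda,n}$ if
$s(\lambda) \notin H$, and to $0$ otherwise. So it restricts to an equivariant
homomorphism $B^\Lambda \to B^\Gamma$, which acts on $K_0$ by
$[f,n] \mapsto [\rho^H f,n]$. The isomorphisms $\Phi$ identify the induced map of crossed
products with $q_H \otimes \id$. Hence Lemmas \ref{lem:PV} and \ref{lem:AF} give a
commuting diagram with exact rows:
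\[
\xymatrix{
K_0(B^\Lambda) \ar[r] \ar[d] & K_0(C^*(\Lambda)) \ar[r] \ar[d]^{K_0(q_H)} &
F(\Lambda) \ar[r] \ar[d]^{\rho^H} & 0 \\
K_0(B^\Gamma) \ar[r] & K_0(C^*(\Gamma)) \ar[r] & F(\Gamma) \ar[r] & 0.}
\]
The left vertical map is surjective because $\rho^H : \ZZ\Lambda^0 \to \ZZ\Gamma^0$ is.
So the middle vertical map is surjective if and only if the right one is. This is
(ii)$\Leftrightarrow$(iii).
\end{proof}

The last ingredient is a converse to (BP) that has nothing to do with graphs. For
separable algebras, which are all that we need, it is due to Pasnicu and R{\o}rdam
\cite[Proposition~2.11 and Theorem~4.2]{PR}. We prove it in Section~\ref{sec:pi}.

\begin{thm}\label{thm:PR}
Let $A$ be a purely infinite $C^*$-algebra with the ideal property. If
$K_0(A) \to K_0(A/I)$ is surjective for every ideal $I$, then $A$ has real rank zero.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
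By Theorem~\ref{thm:topdim}, $\Lambda$ is strongly aperiodic if and only if
$C^*(\Lambda)$ has the ideal property, and in that case every ideal is the kernel of some
$q_H$. So by Proposition~\ref{prop:lift}, condition (ii) holds if and only if
$A = C^*(\Lambda)$ has the ideal property and $K_0(A) \to K_0(A/I)$ is surjective for all
$I$. Now (BP) gives (i)$\Rightarrow$(ii), and Theorem~\ref{thm:PR} gives
(ii)$\Rightarrow$(i) when $A$ is purely infinite.
\end{proof}

\section{Purely infinite \texorpdfstring{$C^*$}{C*}-algebras}\label{sec:pi}
In this section we prove Theorem~\ref{thm:PR}. For positive matrices $b,c$ over $A$, write
$b \precsim c$ if $b$ is a limit of elements $z^*cz$. By \cite[Theorem~4.16]{KR}, $A$ is
purely infinite if and only if $c \oplus c \precsim c$ for every positive $c \in A$. We use
only the following consequence.
\begin{itemize}
\item[(PI)] Let $A$ be purely infinite and let $c \in A$ be positive. Each positive
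$b \in M_n(\overline{AcA})$ is a limit of elements $z^*cz$ with $z \in M_{1,n}(A)$. If $b$
is a projection, then $b = z^*cz$ for some such $z$.
\end{itemize}
Indeed, $b$ is a limit of finite sums $\sum_i z_i^*cz_i$, and each such sum is
$\precsim c \oplus \dots \oplus c \precsim c$. If $b$ is a projection and
$\|z^*cz - b\| < 1$, replace $z$ by $z(bz^*czb)^{-1/2}$, where the inverse is taken in
$bM_n(A)b$.

Recall also that if $T = \big(\begin{smallmatrix} T_{11} & T_{12} \\ T_{21} & T_{22}
\end{smallmatrix}\big)$ is a block matrix with $T_{22}$ invertible, then $T$ is invertible
if and only if the Schur complement $T_{11} - T_{12}T_{22}^{-1}T_{21}$ is. We call the
passage to this complement \emph{eliminating} $T_{22}$.

\begin{lemma}\label{lem:absorb}
Let $B$ be a unital $C^*$-algebra, $J$ a proper ideal and $\pi : B \to B/J$ the quotient
map. Let $p_+, p_- \in J$ be orthogonal projections such that, for each sign,
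$\{a^*a : a \in p_\pm B\}$ is dense in the positive cone of $J$. Put $p = p_+ + p_-$ and
$e = 1-p$. Suppose that $X \in eBe$ is self-adjoint, that $\pi(X)$ is invertible, and that
$\sgn \pi(X)$ lifts to a self-adjoint unitary $S \in B$. Then $X$ is a limit of invertible
self-adjoint elements of $B$.
\end{lemma}
\begin{proof}
Fix $\eps > 0$. Choose a continuous $g : \mathbb{R} \to [-1,1]$ that satisfies
$tg(t) \ge 0$ and agrees with $\sgn$ on the spectrum of $\pi(X)$. Then $g(0) = 0$, so
$g(X) \in eBe$. The element $K = g(X) + p - S$ is self-adjoint, lies in $J$, and has norm
at most $2$. In the corner of $M_2(B)$ with unit $e \oplus 1$, the matrix
\begin{equation}\label{eq:T}
\begin{pmatrix} X & \eps e \\ \eps e & -\eps(S+K) \end{pmatrix}
\end{equation}
is invertible. Indeed, it is the direct sum of $-\eps p$ and a matrix over $eBe$ whose
entries commute and whose determinant is $-\eps Xg(X) - \eps^2 e \le -\eps^2 e$.

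Write $K = K_+ - K_-$ for the decomposition into positive and negative parts. Choose
$a_\pm \in p_\pm B$ with $a_\pm^* a_\pm$ close to $K_\pm$, and put $a = a_+ + a_-$ and
$\tau = p_+ - p_-$. Then $a^*\tau a$ is close to $K$ and $a^*a$ is close to $|K|$. So we
can arrange that $\|a\|^2 \le 3$, and that \eqref{eq:T} remains invertible when $K$ is
replaced by $a^*\tau a$. Now consider
\[
T = \begin{pmatrix} X & \eps e & 0 \\ \eps e & -\eps S & \eps a^* \\
0 & \eps a & \eps\tau \end{pmatrix}
\]
in the corner of $M_3(B)$ with unit $e \oplus 1 \oplus p$. Eliminating $\eps\tau$ gives
\eqref{eq:T} with $a^*\tau a$ in place of $K$, so $T$ is invertible. Eliminating $-\eps S$
instead gives the block form, with respect to $1 = e + p$, of the self-adjoint element
\[
R = X + \eps\tau + \eps(e+a)S(e+a)^* .
\]
Hence $R$ is invertible in $B$. Since $ea = 0$, we have
$\|e+a\|^2 = \|e + a^*a\| \le 4$, and so $\|R - X\| \le 5\eps$.
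\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PR}]
It suffices to approximate a self-adjoint $x \in \tilde A$ whose scalar part is nonzero.
Let $\eps > 0$ be smaller than the modulus of that scalar. Then $c = (\eps - |x|)_+$ lies
in $A$, and $|x| + c \ge \eps$. By the ideal property, there are projections
$q_1,\dots,q_m \in \overline{AcA}$ generating an ideal $J$ with
$\operatorname{dist}(c,J) < \eps$. Let $\pi : \tilde A \to \tilde A/J$ be the quotient
map. Then $|\pi(x)| \ge \eps - \|\pi(c)\| > 0$, so $\pi(x)$ is invertible.

Put $q = q_1 \oplus \dots \oplus q_m$. By (PI) there is a row $v = c^{1/2}z$ with
$v^*v = q \oplus q$. The projections $p_+ = v(q \oplus 0)v^*$ and $p_- = v(0 \oplus q)v^*$
are orthogonal and lie in $\overline{cAc}$, and each of them generates $J$. Their sum $p$
satisfies $\|xp\| \le \eps$, because $c$ is a function of $x$ that vanishes outside
$[-\eps,\eps]$. So $y = (1-p)x(1-p)$ satisfies $\|x-y\| \le 2\eps$ and $\pi(y) = \pi(x)$.

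Let $P$ be the spectral projection of $\pi(x)$ for $(0,\infty)$. By hypothesis
$K_0(\tilde A) \to K_0(\tilde A/J)$ is surjective, so $[P \oplus 1_i] = [\pi(Q_0)]$ for
some $i$ and some projection $Q_0$ over $\tilde A$. After adding identity and zero blocks,
these two projections are conjugate by a unitary homotopic to $1$, and such unitaries
lift. Hence, for some $j$ and $l$, the projection $P \oplus 1_j \oplus 0_l$ lifts to a
projection $Q \in M_n(\tilde A)$, where $n = 1+j+l$.

Let $w = 1_j \oplus (-1_l)$. We apply Lemma~\ref{lem:absorb} to $B = M_n(\tilde A)$, the
ideal $M_n(J)$, the projections $p_\pm \oplus 0$, and the elements $X = y \oplus w$ and
$S = 2Q-1$. The density hypothesis holds by (PI), applied with $p_\pm$ in place of $c$. We
obtain invertible self-adjoint matrices converging to $y \oplus w$. Their lower right
blocks converge to $w$, so are eventually invertible. Eliminating these blocks gives
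invertible self-adjoint elements of $\tilde A$ that converge to $y$. Since
$\|x - y\| \le 2\eps$ and $\eps$ can be arbitrarily small, $A$ has real rank zero.
\end{proof}

\end{document}
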